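\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand\IPC{\mathbf{IPC}}
\newcommand\BW{\mathbf{BW}}
\newcommand\EF{\mathit{EF}}
\newcommand\SF{\mathit{SF}}
\newcommand\CF{\mathit{CF}}
\newcommand\eq{\leftrightarrow}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Width and the substitution rule in superintuitionistic logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem whether extended Frege ($\EF$) polynomially simulates substitution Frege ($\SF$) in exactly those superintuitionistic logics that have finite width. We prove that this is so for all logics with disjunction-free axioms, that is, for cofinal subframe logics. The main tool is a polynomial version of Diego's local finiteness theorem. In general the criterion is false: we give a logic of infinite width in which $\EF$ and $\SF$ are p-equivalent.

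We also show that a logic axiomatized by one implicational formula can be $\mathrm{coNEXP}$-complete.
\end{abstract}

\section{Introduction}

In classical logic, a Frege system gains as much from abbreviations as from the rule of substitution: $\EF$ and $\SF$ are p-equivalent, as shown by Dowd and by Kraj\'\i\v cek and Pudl\'ak~\cite{KP}. Intuitionistic logic ($\IPC$) behaves differently. Hrube\v s~\cite{H} proved exponential lower bounds for its $\EF$ system. Je\v r\'abek~\cite{J09} found variants of the hard formulas that have short $\SF$ proofs, but remain hard for $\EF$ in every superintuitionistic (si) logic of unbounded branching. See \cite{Jal,AJ,A} for extensions of the $\EF$ lower bounds to substructural logics.

In the opposite direction, \cite{J09} proves that $\EF$ and $\SF$ are p-equivalent for all logics of finite depth and width, and for particular logics of finite width and infinite depth. Later, Je\v r\'abek~\cite{J23} separated the two systems, under complexity assumptions, for logics such as the Gabbay--de Jongh logics, which have bounded branching but infinite width. All these results fit one pattern, and lead to the following problem:
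\begin{quote}
Are $L$-$\EF$ and $L$-$\SF$ p-equivalent if and only if $L$ has finite width?
\end{quote}
To our knowledge this has been open even for the cofinal subframe logics, which are the si logics axiomatizable without disjunction.

We show that the answer is positive for all cofinal subframe si logics, and negative in general. The positive result rests on an idea from Je\v r\'abek's work on implicational formulas~\cite{J17}. Over disjunction-free axioms, one can remove disjunction from a tautology at polynomial cost. What is left splits into a conjunction of implications, one ending in each atom, and the implications ending in a fixed atom form a Boolean algebra. In~\cite{J17} this serves to eliminate connectives. We use it to eliminate a rule of inference, by running classical computations inside these Boolean algebras.

The main construction is in Section~\ref{sec:diego}. Diego~\cite{D} proved that there are only finitely many inequivalent disjunction-free formulas in $n$ variables. Theorem~\ref{thm:diego} gives, in bounded width, a list of $n^{O(1)}$ circuits and short proofs that any disjunction-free circuit equals one of them. In Section~\ref{sec:sim} we deduce the simulation of $\SF$ by $\EF$ (Theorem~\ref{thm:sim}) and the dichotomy (Corollary~\ref{cor:dich}). The counterexample of infinite width is Theorem~\ref{thm:comb} in Section~\ref{sec:comb}. Both simulations follow the plan of~\cite{J09}, which is to pass through a classical proof that the formula holds in all small models.

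Section~\ref{sec:concl} states what remains open. Appendix~\ref{sec:nexp} shows that on the other side of the dichotomy, one implicational axiom can produce a logic with no polynomially bounded proof system at all.

\section{Preliminaries}

Our references are \cite{CZ} for si logics and \cite{K} for proof complexity. Formulas and circuits use $\to,\land,\lor,\bot$, and $\neg,\top,\eq$ are abbreviations. Logics whose proof systems we discuss are finitely axiomatized over $\IPC$. The choice of axioms affects $L$-$\EF$ and $L$-$\SF$ only up to p-equivalence, and $L$-$\SF$ always p-simulates $L$-$\EF$.

We present $L$-$\EF$ as the p-equivalent circuit Frege system $L$-$\CF$, whose lines are circuits \cite[Prop.~2.5]{J17}. A \emph{short} proof or derivation is one in $\CF$ that can be constructed in polynomial time from the data at hand, the logic being fixed. Substitution instances of a fixed $L$-tautology have short $L$-proofs.

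The logic $\BW_k$, $k\ge1$, is finitely axiomatizable, and it is the logic of finite rooted frames with no antichain of size $k+1$. A logic has \emph{finite width} if it includes some $\BW_k$. A logic with $\lor$-free axioms has the finite model property, and any subset of one of its finite frames that contains all the maximal points is again a frame for it \cite[\S11.3]{CZ}.

We need the following two theorems.

\begin{Thm}[{\cite{J09}, \cite[Thm.~4.22]{J17}}]\label{thm:lb}
There are implicational formulas $\varphi_n$ with polynomial-time constructible $\SF$ proofs in the implicational fragment of $\IPC$, which need $L$-$\EF$ proofs of size $2^{n^{\Omega(1)}}$ whenever points of finite $L$-frames can have arbitrarily many immediate successors.
\end{Thm}

\begin{Thm}[{\cite[Thm.~3.9]{J17}}]\label{thm:or}
From a formula $\varphi$ one can compute in polynomial time a $\{\to,\bot\}$-formula $\tilde\varphi$, a substitution $\sigma$, and an $\IPC$-proof of $\sigma(\tilde\varphi)\to\varphi$. If $L$ has $\lor$-free axioms, then $L$-$\SF$ proofs of $\varphi$ can be converted in polynomial time to $L$-$\SF$ proofs of $\tilde\varphi$.
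\end{Thm}

Short classical proofs will come from the usual translation: if $S^1_2$ proves the universal closure of a polynomial-time statement, then its propositional instances have short classical proofs \cite[Ch.~9]{K}. This covers the elementary manipulation of finite lists and tables below.

Next we describe how to import classical reasoning into~$L$. It is Glivenko's translation with an arbitrary circuit in the role of~$\bot$; compare \cite[Prop.~4.19]{J17}. Write
\[J_ua=(a\to u)\to u.\]
A \emph{$u$-point} of a finite Kripke model is a point maximal among those refuting~$u$. \emph{Boolean circuits} use $\to,\land,\bot$, with $\bigvee_jC_j$ read as $\neg\bigwedge_j\neg C_j$. For every intuitionistic circuit $a$ we have a Boolean variable $[a]$. If $C$ is a Boolean circuit in such variables, $C^u$ is obtained by replacing the Boolean constant $\bot$ with $u$, and each $[a]$ with $J_ua$.

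\begin{Def}
A \emph{$u$-clause} is a Boolean circuit of one of the forms
\[\neg[u],\qquad[a]\lor[a\to u],\qquad\bigwedge_i[a_i]\to\bigvee_j[b_j].\]
A clause of the third form must be accompanied by an $L$-proof of $\bigwedge_ia_i\to\bigvee_jb_j$.
\end{Def}

\begin{Lem}\label{lem:gl}
Let $C$ be a Boolean circuit.
\begin{enumerate}
\item[(i)] There are short $\IPC$-proofs of $u\to C^u$ and $C^u\eq J_uC^u$.
\item[(ii)] Given a classical $\CF$ derivation of $C$ from $u$-clauses, the accompanying proofs can be extended to an $L$-proof of $C^u$. The added part is constructible in time polynomial in the sizes of $u$ and the classical derivation.
\item[(iii)] In a finite model, $C^u$ holds at $x$ iff $C$ is true at every $u$-point $y\ge x$, where $[a]$ is read as the truth value of $a$ at~$y$.
\end{enumerate}
\end{Lem}
\begin{proof}
(i) Both properties hold for $u$ and for $J_ua$. They pass from $g$ and $h$ to $g\land h$ and $g\to h$ by instances of fixed tautologies.

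(ii) Axiomatize classical logic by the intuitionistic axioms for $\to,\land$ and the schema $\neg\neg x\to x$. The translation preserves the former and modus ponens, and (i) takes care of the latter. Clauses of the first two forms translate to instances of fixed tautologies. For the third form, assume all $J_ua_i$ and all $J_ub_j\to u$. Then $b_j\to u$ for all $j$, so $\bigwedge_ia_i\to u$. Using the assumptions $J_ua_i$ one at a time gives~$u$.

(iii) The circuit $J_ua$ holds at $x$ iff $a$ holds at all $u$-points above~$x$. By (i), it remains to evaluate $C^u$ at a $u$-point. Every translated gate of $C$ is true strictly above such a point, so at the point itself these gates behave classically.
\end{proof}

\section{A feasible form of Diego's theorem}\label{sec:diego}

Fix $k$. Let $X=\{p_0,\dots,p_{n-1}\}$ consist of $\bot$ and $n-1$ variables. An \emph{$X$-circuit} is built from $X$ by $\to$ and~$\land$.

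In any one rooted model of width $k$, the $X$-circuits define only polynomially many sets. We need one short list of circuits that defines these sets in all such models at once. Diego's argument suggests an induction on the number of false atoms. Done directly, each of its $n$ stages raises the length of the list to a constant power, which is far too costly.

We avoid this by compressing at each stage. At a $p$-point, the previous list describes a small algebra, and we compute its operation tables in the Boolean algebra of circuits $J_pa$. The number of bits in these tables does not depend on the length of the previous list, and the next list is built from these bits alone.

We begin with a form of the decomposition in \cite[Lem.~4.7]{J17}.

\begin{Lem}\label{lem:head}
For every $X$-circuit $a$ there is a short $\IPC$-proof of $a\eq\bigwedge_{p\in X}J_pa$.
\end{Lem}
\begin{proof}
Denote the conjunction by $Ja$. Clearly $a\to Ja$, and we prove $Ja\to a$ by induction on gates. For an atom $p$, use $J_pp\to p$. Next, $J(b\land c)$ implies $Jb\land Jc$, hence $b\land c$. Finally, $J(b\to c)$ and $b$ imply $Jc$, hence~$c$.
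\end{proof}

\begin{Lem}\label{lem:level}
There are circuits $E_0,\dots,E_{n+1}$ with short $\IPC$-proofs of $\neg E_0$, of $E_{n+1}$, and of
\begin{equation}\label{eq:level}
E_l\to p\lor(p\to E_{l-1})\qquad(p\in X,\ 1\le l\le n+1).
\end{equation}
\end{Lem}
\begin{proof}
Define threshold circuits by $\theta^i_0=\top$, $\theta^0_{j+1}=\bot$, and $\theta^{i+1}_{j+1}=\theta^i_{j+1}\lor(\theta^i_j\land p_i)$. Put $E_l=\theta^n_{n+1-l}$, which says that fewer than $l$ atoms are false. Induction on $i$ gives $\neg\theta^i_j$ for $j>i$.

For $p=p_t$, we prove $\theta^i_j\to p\lor(p\to\theta^i_{j+1})$ for all $j\le n$ by induction on $i>t$. For $i=t+1$, note that $\theta^{t+1}_j$ implies $p\lor\theta^t_j$, and $\theta^t_j\land p$ implies $\theta^{t+1}_{j+1}$. In the induction step, $\theta^{i+1}_j$ gives $\theta^i_j$ or $\theta^i_{j-1}\land p_i$, and we apply the hypothesis for $j$ or $j-1$, respectively.
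\end{proof}

Width enters only through the next lemma. Fix a set $F$ containing one Boolean circuit for each Boolean function of $k$ variables. Write $f^u(x_1,\dots,x_r)$ for $f([x_1],\dots,[x_r])^u$.

\begin{Lem}\label{lem:width}
The following are $\BW_k$-tautologies, where $g$ is any Boolean circuit in $2k$ variables:
\begin{gather}
\bigvee_{i\le k}\Bigl(\bigwedge_{j\le k,\,j\ne i}x_j\to x_i\Bigr),\label{eq:w1}\\
\bigvee_{i<j\le2^k}(J_ux_i\eq J_ux_j),\label{eq:w2}\\
\bigvee_{f\in F}\ \bigvee_{i_1,\dots,i_k<2k}\bigl(g^u(x_0,\dots,x_{2k-1})\eq f^u(x_{i_1},\dots,x_{i_k})\bigr).\label{eq:w3}
\end{gather}
\end{Lem}
\begin{proof}
Evaluate them at the root of a finite model of width at most~$k$. If \eqref{eq:w1} fails, then for each $i$ there is a point where $x_i$ is the only false variable among $x_0,\dots,x_k$. These $k+1$ points form an antichain.

There are at most $k$ $u$-points, as they also form an antichain. By Lemma~\ref{lem:gl}(iii), the set defined by $C^u$ depends only on the values of $C$ at these points. This gives~\eqref{eq:w2}.

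The variables $x_0,\dots,x_{2k-1}$ take at most $k$ different vectors of values at the $u$-points. Fewer than $k$ coordinates suffice to distinguish these vectors: while two of them have the same projection, add a coordinate where they differ, which increases the number of projections. On these vectors $g$ is a function of the chosen coordinates. This gives~\eqref{eq:w3}.
\end{proof}

\begin{Def}
Let $S$ be a list of $X$-circuits beginning with $\top$, and let
\[S^+=X\cup\{c\land c',\,c\to c':c,c'\in S\}.\]
The \emph{closure condition} $\mathrm{Cl}_S$ is the Boolean circuit $\bigwedge_{b\in S^+}\bigvee_{c\in S}[b\eq c]$.

Write $c\sim c'$ for $[c\eq c']$. The algebra $\mathfrak A_S$ has universe $S/{\sim}$. For $\circ\in\{\land,\to\}$, the operation $\circ$ sends the classes of $c$ and $c'$ to the class of any $d\in S$ with $c\circ c'\sim d$. An atom $p$ denotes the class of any $d\in S$ with $p\sim d$.
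\end{Def}

Thus $\mathfrak A_S$ is a finite structure described by the Boolean variables $[b\eq c]$ for $b\in S\cup S^+$ and $c\in S$.

\begin{Lem}\label{lem:alg}
The following statements have short classical derivations from $\mathrm{Cl}_S$ and clauses accompanied by short $\IPC$-proofs.
\begin{enumerate}
\item[(i)] $\mathfrak A_S$ is well defined.
\item[(ii)] Let $a$ be a given $\{\to,\land\}$-circuit with inputs from $X\cup S$. If $a$ evaluates in $\mathfrak A_S$ to the class of $c$, then $a\sim c$. In particular, $[a]$ holds iff $a$ evaluates to the class of~$\top$.
\end{enumerate}
\end{Lem}
\begin{proof}
Reflexivity, symmetry and transitivity of $\sim$ are clauses that come from fixed tautologies. So are
\[(b\sim c)\land(b'\sim c')\to(b\circ b'\sim c\circ c')\]
and the two implications between $[a]$ and $a\sim\top$. Together with $\mathrm{Cl}_S$, they give (i) directly, and (ii) by induction on the gates of~$a$. Each gate needs $|S|^{O(1)}$ clauses.
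\end{proof}

\begin{Thm}\label{thm:diego}
For fixed $k$, one can construct from $X$ in polynomial time a list $S$ of $X$-circuits such that for every $X$-circuit $a$, there is a short $\BW_k$-proof of
\[\bigvee_{c\in S}(a\eq c).\]
\end{Thm}
\begin{proof}
We construct lists $S_0,\dots,S_{n+1}$, and proofs of
\begin{equation}\label{eq:cover}
\bigvee_{c\in S_l}\bigl(E_l\to(a\eq c)\bigr)
\end{equation}
for arbitrary $X$-circuits~$a$. By Lemma~\ref{lem:level}, we may start with $S_0=\{\top\}$ and finish with $S=S_{n+1}$. Put
\[N=1+(2^kn)^k,\qquad M=2N^3+nN.\]

\emph{Construction of $S_l$.} For $p\in X$, let $R=R_{l,p}$ be the list consisting of $\top$ and of $p\land c$ for all $c\in S_{l-1}$. If $\mathfrak A_R$ is defined and has at most $N$ elements, number them from $0$ in order of first occurrence in~$R$. The algebra is then described by $M$ bits. They record whether $i\circ j=h$ and whether $q$ denotes $h$, for $i,j,h<N$, $\circ\in\{\land,\to\}$ and $q\in X$.

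Let $\vec\tau=(\tau_1,\dots,\tau_M)$ be Boolean circuits of size polynomial in $|R|$ and $N$ that compute these bits from the variables describing $\mathfrak A_R$. Their values on other inputs do not matter. Define
\begin{align*}
D_{l,p}&=\bigl\{f(\tau_{i_1},\dots,\tau_{i_k})^p:f\in F,\ 1\le i_1,\dots,i_k\le M\bigr\},\\
S_l&=\Bigl\{d_1\land\dots\land d_k:d_1,\dots,d_k\in\bigcup_{p\in X}D_{l,p}\Bigr\}.
\end{align*}
All these are $X$-circuits, because the variables of $\vec\tau$ refer only to $X$-circuits.

Suppose that \eqref{eq:cover} has been proved at stage $l-1$ for all circuits in $\bigcup_pR_{l,p}^+$. We derive it at stage $l$ for an arbitrary~$a$. In Steps 1--4, fix $p\in X$.

\emph{Step 1: $\mathrm{Cl}_R$ has a short classical derivation from $[E_l]$ and $p$-clauses.}
By \eqref{eq:level} and $\neg[p]$, we have $[p\to E_{l-1}]$. Let $b\in R^+$. The previous stage supplies $c\in S_{l-1}$ such that $[E_{l-1}\to(b\eq c)]$. If $[b]$ holds, then $b\sim\top$. Otherwise $[b\to p]$ holds, and then $b\sim p\land c$ by the tautology
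\[(b\to p)\land(p\to E_{l-1})\land\bigl(E_{l-1}\to(b\eq c)\bigr)\to(b\eq p\land c).\]

\emph{Step 2: the relation $\sim$ has at most $N$ classes on~$R$.}
This is trivial for $l=1$. For $l>1$, every $d\in D_{l-1,q}$ is equivalent to $J_qd$ by Lemma~\ref{lem:gl}(i). Hence instances of \eqref{eq:w2} give clauses saying that among any $2^k+1$ members of $D_{l-1,q}$, two are $\sim$-equivalent. So the union of these sets has at most $2^kn$ classes. Since $\sim$ respects $\land$, there are at most $(2^kn)^k$ classes on $S_{l-1}$, and at most $N$ on~$R$. This is again a short classical derivation from $p$-clauses.

\emph{Step 3: $J_pa$ is a Boolean function of the table bits.}
Let $V_a$ be the Boolean circuit in $M$ variables that evaluates $a$ in the tables they describe, and accepts if the result has number~$0$. Steps 1 and 2 and Lemma~\ref{lem:alg} give a short classical derivation of $[E_l]\to([a]\eq V_a(\vec\tau))$. By Lemma~\ref{lem:gl}(ii) and $E_l\to J_pE_l$, we obtain a proof of
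\begin{equation}\label{eq:eval}
E_l\to\bigl(J_pa\eq V_a(\vec\tau)^p\bigr).
\end{equation}

\emph{Step 4: $k$ of the bits suffice.}
By induction on the gates $G$ of $V_a$, we prove
\[\bigvee_{d\in D_{l,p}}\bigl(G(\vec\tau)^p\eq d\bigr).\]
For an input or $\bot$, take a projection or a constant for~$f$. For $G=G'\circ G''$, distinguish the $|D_{l,p}|^2$ cases given by the induction hypothesis. In each case $G(\vec\tau)^p$ is equivalent to $g(\tau_{i_1},\dots,\tau_{i_{2k}})^p$, where $g$ joins two members of $F$ by~$\circ$. Now apply \eqref{eq:w3} with $u=p$ and the circuits $\tau_{i_j}^p$ as arguments, using Lemma~\ref{lem:gl}(i) to remove $J_p$ from them. Only finitely many $g$ occur, so these are instances of finitely many tautologies.

Combined with \eqref{eq:eval}, this gives
\begin{equation}\label{eq:part}
\bigvee_{d\in D_{l,p}}\bigl(E_l\to(J_pa\eq d)\bigr).
\end{equation}

\emph{Step 5: combining the atoms.}
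By induction on $t<n$, we prove
\[\bigvee_{c\in S_l}\Bigl(E_l\to\Bigl(\bigwedge_{i\le t}J_{p_i}a\eq c\Bigr)\Bigr).\]
For $t=0$, use \eqref{eq:part} and $c=d\land\dots\land d$. In the induction step, distinguish the cases $c\in S_l$ given by the hypothesis, and $d\in D_{l,p_{t+1}}$ given by~\eqref{eq:part}. The circuit $c\land d$ has $k+1$ conjuncts, and by \eqref{eq:w1} one of them can be dropped. For $t=n-1$, Lemma~\ref{lem:head} yields~\eqref{eq:cover}.

\emph{Size.}
We have $|S_l|\le(n|F|M^k)^k$, a polynomial in $n$ that does not depend on~$l$. Thus every stage adds polynomially many gates to those already built, and all the lists consist of nodes of one circuit of size $n^{O(1)}$.

The final proof contains \eqref{eq:cover} once for each $l\le n$ and each member of $\bigcup_pR_{l+1,p}^+$, and then for $l=n+1$ and the given~$a$. Each of these polynomially many lines follows from earlier ones by the short derivation in Steps 1--5. Earlier lines are reused without being reproved, so the construction takes polynomial time.
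\end{proof}

\section{Elimination of substitution}\label{sec:sim}

Theorem~\ref{thm:diego} lets a proof speak about the algebra generated by the variables under $\to,\land,\bot$. This algebra is finite, so it has joins. They may differ from the true disjunctions, but this does no harm if neither the axiom nor the conclusion mentions~$\lor$.

\begin{Thm}\label{thm:sim}
If $L$ is a si logic of finite width with $\lor$-free axioms, then $L$-$\EF$ p-simulates $L$-$\SF$.
\end{Thm}
\begin{proof}
Write $L=\IPC+\Phi\supseteq\BW_k$, where $\Phi$ is $\lor$-free. Let $\pi$ be an $L$-$\SF$ proof of~$\varphi$. A substitution can be applied to a whole $\CF$ proof in polynomial time, so by Theorem~\ref{thm:or} we may assume that $\varphi$ is a $\{\to,\bot\}$-formula.

Let $X$ consist of $\bot$ and the variables of $\varphi$. Take the list $S$ from Theorem~\ref{thm:diego}, and put $\top$ at its beginning. We derive $[\varphi]$ classically from $\varphi$-clauses.

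By Theorem~\ref{thm:diego}, each conjunct of $\mathrm{Cl}_S$ is such a clause. Thus $\mathfrak A_S$ is defined. Let $s\eq t$ be a fixed $\lor$-free $L$-tautology. It has polynomially many instances with arguments from $S$, each with a short proof. By Lemma~\ref{lem:alg}, we can derive that $\mathfrak A_S$ satisfies the identity $s=t$. In particular, it satisfies $\Phi=\top$ and the finitely many identities of bounded implicative semilattices. Define the join of two elements as the meet of all their upper bounds. This makes $\mathfrak A_S$ a Heyting algebra validating $\Phi$, with tables computed by Boolean circuits of polynomial size.

The theory $S^1_2$ proves that every line of an $L$-$\SF$ proof is valid in every Heyting algebra that is given by tables and validates~$\Phi$. Indeed, the hypothesis on the algebra is polynomial-time, since $\Phi$ is fixed. The assertion that the first $i$ lines are valid under all assignments is $\Pi^b_1$. It is preserved by axioms, modus ponens and substitution, so $\Pi^b_1$ length induction applies. (This is the argument for the two-element algebra from~\cite{KP}.)

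Substitute $\pi$ and the tables of $\mathfrak A_S$ in the propositional translation of this statement. We obtain that $\varphi$ evaluates to $\top$ in $\mathfrak A_S$, and Lemma~\ref{lem:alg} gives $[\varphi]$. By Lemma~\ref{lem:gl}(ii), we have a short $L$-proof of $J_\varphi\varphi=(\varphi\to\varphi)\to\varphi$, and hence of~$\varphi$.
\end{proof}

\begin{Cor}\label{cor:dich}
Let $L$ be a si logic with $\lor$-free axioms. If $L$ has finite width, then $L$-$\EF$ and $L$-$\SF$ are p-equivalent. Otherwise $L$-$\SF$ has an exponential speed-up over $L$-$\EF$.
\end{Cor}
\begin{proof}
The first part is Theorem~\ref{thm:sim}. If $L$ has infinite width, then by the finite model property it has finite rooted frames with antichains of every size $m\ge2$. Keep the root, the antichain and the maximal points. In the resulting $L$-frame the root has at least $m$ immediate successors, so Theorem~\ref{thm:lb} applies.
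\end{proof}

In the first case, a superpolynomial lower bound is as hard to obtain as in classical logic.

\begin{Cor}
Let $L$ be a consistent si logic of finite width with $\lor$-free axioms. Then $L$-$\EF$ is polynomially bounded iff classical $\EF$ is.
\end{Cor}
\begin{proof}
The proof of Theorem~\ref{thm:sim} uses $\pi$ only to get a classical proof that $\tilde\varphi$ is valid in all $L$-algebras with at most $|S|$ elements. For $\varphi\in L$, this statement is a tautology of polynomial size. This gives the implication from right to left. Conversely, if $\chi$ is a classical tautology, then $\neg\neg\chi\in L$, and an $L$-$\EF$ proof of it converts to a classical $\EF$ proof of~$\chi$.
\end{proof}

The dichotomy also holds when proofs may use implication only.

\begin{Cor}
Let $L$ have implicational axioms, and assume that its implicational fragment $L_\to$ is finitely axiomatizable. Then $L_\to$-$\EF$ p-simulates $L_\to$-$\SF$ iff $L$ has finite width.
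\end{Cor}
\begin{proof}
Under these assumptions, $L_\to$-$\EF$ p-simulates $L$-$\EF$ on implicational formulas \cite[Thm.~4.14]{J17}. Combine this with Theorem~\ref{thm:sim} in finite width. In infinite width, use Theorem~\ref{thm:lb} as in Corollary~\ref{cor:dich}.
\end{proof}

\section{A logic of infinite width}\label{sec:comb}

Axioms with disjunction can bound the branching without bounding the width. In the example below, large antichains exist, but their points are attached one at a time along a chain. This allows a proof to refer to them individually.

For $m\ge0$, the \emph{comb} $K_m$ is the poset with a spine $s_m<\dots<s_0$ and teeth $t_1,\dots,t_m$, generated by the further relations $s_i<t_i$. Its maximal points form an antichain of size $m+1$. Every point of a comb generates a comb.

\begin{Thm}\label{thm:comb}
The logic of all combs is finitely axiomatizable and has infinite width. Its $\EF$ and $\SF$ systems are p-equivalent.
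\end{Thm}
\begin{proof}
Given $\varphi$, let $\Sigma$ consist of $\bot$ and the subformulas of $\varphi$, and put $e=\bigwedge_{\xi\in\Sigma}(\xi\lor\neg\xi)$. There are short $\IPC$-proofs of
\begin{equation}\label{eq:e}
\neg\neg e,\qquad e\to\xi\lor\neg\xi\quad(\xi\in\Sigma).
\end{equation}
The \emph{type} of a point is the set of members of $\Sigma$ true there. A subset of $\Sigma$ is \emph{classical} if it obeys the classical truth tables. We first show how to shrink a model on a comb while keeping the type of its root. Then we carry out the same argument inside a proof.

\emph{Shrinking a model.}
If the root satisfies $e$, its type is classical, and $K_0$ suffices. Assume that it does not. All points refuting $e$ lie on the spine. Hence for every $\psi\in\Sigma$ false at the root, there is a unique $(\psi\lor e)$-point $y_\psi$. Let $T_\psi$ be its type. Let $Z(\psi,\chi)$ be the set of maximal points above $y_\psi$ that refute $\chi$, and $U(\psi,\chi)$ the set of members of $\Sigma$ true throughout $Z(\psi,\chi)$.

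These data can be read off at the root. We have $\xi\in T_\psi$ iff the root satisfies $J_{\psi\lor e}\xi$. We have $\xi\in U(\psi,\chi)$ iff it satisfies $J_{\psi\lor e}\neg(\neg\chi\land\neg\xi)$. Finally, $Z(\psi,\chi)$ is empty iff $\bot\in U(\psi,\chi)$.

The following facts hold for $\psi,\psi'\in\Sigma$ false at the root.
\begin{enumerate}
\item[(a)] $T_\psi$ includes the type of the root, omits $\psi$ and $\bot$, respects $\land$ and $\lor$, and is closed under modus ponens. It is included in every $U(\psi,\chi)$.

\item[(b)] $T_\psi$ and $T_{\psi'}$ are comparable. If $\psi\notin T_{\psi'}$, then $T_{\psi'}\subseteq T_\psi$.

\item[(c)] If $\psi=\alpha\to\beta$, then either $\alpha\in T_\psi$ and $\beta\notin T_\psi$, or $Z(\psi,\psi)\ne\varnothing$. To see this, take a point above $y_\psi$ that satisfies $\alpha$ and refutes~$\beta$. If it is not $y_\psi$, it satisfies $e$, hence $\neg\beta$, and any maximal point above it refutes~$\psi$.

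\item[(d)] Suppose $\psi\in T_\bot$ and $Z(\psi,\psi)\ne\varnothing$. Then $U(\psi,\psi)$ is classical and omits~$\psi$. If the same assumptions hold for $\psi'$, and $\psi\notin T_{\psi'}$ and $\psi'\notin T_\psi$, then $U(\psi,\psi)=U(\psi',\psi')$. Indeed, $y_\psi=s_j$ lies strictly below $y_\bot$. So $s_{j-1}$ refutes $e$ and therefore satisfies $\psi$, which gives $Z(\psi,\psi)=\{t_j\}$.

\item[(e)] Say that $\chi\in\Sigma$ \emph{splits} if $Z(\bot,\chi)$ and $Z(\bot,\neg\chi)$ are both nonempty. If some $\chi$ splits, choose one, and put $U_0=U(\bot,\chi)$ and $U_1=U(\bot,\neg\chi)$. Otherwise put $U_0=U_1=U(\bot,\bot)$. Then $U_0$ and $U_1$ are classical: both immediate successors of $y_\bot$ satisfy $e$, so the maximal points above either one of them agree on each member of~$\Sigma$. Moreover, if $\psi\notin T_\bot$ and $Z(\psi,\psi)\ne\varnothing$, then $\psi\notin U_0\cap U_1$.
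\end{enumerate}

List the distinct sets $T_\psi$ as $T_1\supsetneq\dots\supsetneq T_m$. By (a) and (b), $T_1=T_\bot$, the set $T_m$ is the type of the root, and $T_\psi$ is the first $T_i$ that omits~$\psi$.

Label $K_m$ as follows. The points $s_0$ and $t_1$ get $U_0$ and $U_1$, and $s_i$ gets $T_i$ for $i\ge1$. For $i>1$, the tooth $t_i$ gets $U(\psi,\psi)$ if there is $\psi$ with $T_\psi=T_i$ and $Z(\psi,\psi)\ne\varnothing$, and it gets $U_0$ otherwise. By (d), the choice of $\psi$ is irrelevant.

The labels increase along the order, and those of maximal points are classical. By (c)--(e), if a label omits $\alpha\to\beta$, then some label at or above it contains $\alpha$ and omits~$\beta$. By induction on formulas, the labels are therefore the types in a model on $K_m$, where $m\le|\Sigma|$.

\emph{The axioms.}
Each of (a)--(e), and also the case where the root satisfies $e$, follows from instances of finitely many \emph{local statements}. A local statement is a Boolean combination of assertions that certain formulas hold at the root, the formulas being built in a fixed way from $e$ and a bounded number of members of~$\Sigma$. For example, inclusions are checked one formula at a time, comparability two formulas at a time, and being classical one connective at a time. In the second case of (e), the check for a connective uses only that its arguments do not split.

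The arguments above prove each local statement for arbitrary formulas in place of $e$ and the members of $\Sigma$, provided that \eqref{eq:e} holds for the members involved. Add these premises, replace the formulas by variables, and pass to conjunctive normal form. We obtain a finite set $\Delta$, independent of $\varphi$, of formulas $\bigwedge_ia_i\to\bigvee_jb_j$. They are valid in all combs, since every point of a comb is the root of one. Put $L=\IPC+\Delta$.

\emph{The simulation.}
Read ``$a$ holds at the root'' as~$[a]$. The polynomially many local statements then follow from $\varphi$-clauses accompanied by short $L$-proofs. The labelling of $K_m$ is computed from these Boolean variables in polynomial time, and its verification from (a)--(e) formalizes in $S^1_2$. So we have a short classical derivation that it is a model whose root has type $\{\xi\in\Sigma:[\xi]\}$.

Next, $S^1_2$ proves that each $\delta\in\Delta$ is valid in all combs. Let $\mathcal R$ be the fixed finite family of sets of subformulas of $\delta$ that are realized at roots of models on combs. Every member of $\mathcal R$ contains~$\delta$. The set realized at $s_i$ is determined by the one at $s_{i-1}$ and the values of the variables at $s_i$ and~$t_i$. The family $\mathcal R$ contains the sets realized in $K_0$, and it is closed under this step. These are finitely many true facts, and induction along the spine gives the claim.

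As in Theorem~\ref{thm:sim}, an $L$-$\SF$ proof of $\varphi$ now gives a short classical proof that $\varphi$ holds in all models on $K_m$ for $m\le|\Sigma|$. Hence we derive $[\varphi]$, and Lemma~\ref{lem:gl}(ii) gives a short $L$-proof of~$\varphi$.

If $\varphi$ is merely valid in all combs, the classical statement still has some proof, so $\varphi\in L$. Thus $L$ is the logic of all combs. It has infinite width because $K_k$ is not a $\BW_k$-frame.
\end{proof}

\section{Conclusion}\label{sec:concl}

For si logics with disjunction-free axioms, width decides whether substitution is stronger than extension. For arbitrary si logics, finite width is not necessary for the two systems to be equivalent. We have not determined whether it is always sufficient.

\begin{Que}
Is there a si logic $L$ of finite width such that $L$-$\EF$ does not p-simulate $L$-$\SF$?
\end{Que}

The axioms of such a logic must use disjunction. Our method stops there because, with disjunction, a single variable generates an infinite algebra of width two, the Rieger--Nishimura lattice.

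We have also not treated modal logics, for which the results of~\cite{J09} suggest the same problem.

\begin{Que}
Does Corollary~\ref{cor:dich} extend to cofinal subframe logics above $\mathbf{K4}$?
\end{Que}

\appendix
\section{Complexity of implicational axioms}\label{sec:nexp}

The logic $\IPC$ is $\mathrm{PSPACE}$-complete. We show that one additional implicational axiom can raise the complexity to $\mathrm{coNEXP}$. The encoding uses a product of two binary trees, as in Marx's lower bound for products of modal logics~\cite{M}. An implicational axiom cannot assert the existence of the common successors that such a product needs, so we force them by counting.

\begin{Thm}
There is an implicational formula $\Phi$ such that $\IPC+\Phi$ is $\mathrm{coNEXP}$-complete, even on implicational formulas. Consequently, no proof system for this logic is polynomially bounded.
\end{Thm}
\begin{proof}
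Let $\mathcal T$ be the tree whose root has two children: a leaf $v$, and the bottom of a chain $c_1<c_2<c_3$ with $13$ leaves above~$c_3$. Let $\Phi$ be an implicational form of the subframe formula of~$\mathcal T$. The logic $L=\IPC+\Phi$ is complete for the finite frames that are not subreducible to $\mathcal T$, with countermodels of size $2^{|\varphi|^{O(1)}}$ \cite[\S\S9.4, 11.3]{CZ}.

A frame is subreducible to a finite tree iff it contains an induced copy of it: choose preimages from the root upwards. This condition is testable in polynomial time, so $L\in\mathrm{coNEXP}$.

We reduce the following problem to the complement of~$L$. Given $n,m\ge1$ in unary and a Boolean formula $C$, are there $f,g\colon\{0,1\}^n\to\{0,1\}^m$ such that $C(a,b,f(a),g(b))$ holds for all $a,b$? This problem is $\mathrm{NEXP}$-hard (cf.~\cite{PR}). Indeed, if $a,b$ are cells of an exponential square, $C$ can say that $f=g$ is a tiling.

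\emph{The formula.}
The \emph{main positions} are $(i,j)$ for $0\le i,j\le n+1$, together with $(0,-3)$, $(0,-2)$ and $(0,-1)$. The position $(i,j)$ has level $i+j$. Its successors are those of $(i+1,j)$ and $(i,j+1)$ that are main positions. There is also one \emph{side position} at each level $0,\dots,2n$.

The \emph{bits} of $(i,j)$ are the address bits $a_1,\dots,a_i,b_1,\dots,b_j$, the bits $x_1,\dots,x_m$ if $i\ge n$, and the bits $y_1,\dots,y_m$ if $j\ge n$. Take a variable $q_P$ for each position $P$, and variables $r_P^{\beta,0},r_P^{\beta,1}$ for each of its bits~$\beta$. We call $q_P$-points simply $P$-points. For each main position $P$, we require the following of every $P$-point.
\begin{enumerate}
\item For each bit $\beta$ of $P$, exactly one $r_P^{\beta,\varepsilon}$ holds. We call $\varepsilon$ the value of~$\beta$.
\item If $P$ is a successor of $Q$ and $r_Q^{\beta,\varepsilon}$ holds, then $r_P^{\beta,\varepsilon}$ holds.
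\item For each successor $Q$ of $P$, $q_Q$ fails. If $Q$ has a new address bit $\beta$, then $r_Q^{\beta,\varepsilon}\to q_Q$ fails for both~$\varepsilon$.
\item $q_Q$ holds for every other main position $Q$ of the same or a lower level, and for every side position $Q$ within two levels of~$P$.
\item If $P=(0,-3)$, then $q_Q$ fails for every side position~$Q$. If $P=(n,n)$, then the values of the bits satisfy~$C$.
\end{enumerate}
For a side position $P$, we require every $P$-point to satisfy $q_Q$ for all main positions $Q$ within two levels of~$P$.

The requirements on $P$-points form a Boolean formula $B_P$. By Lemma~\ref{lem:gl}(iii), they are expressed by $B_P^{q_P}$. Put
\[\varphi=\bigwedge_PB_P^{q_P}\to q_{(0,-3)}.\]

\emph{If $f,g$ exist, then $\varphi\notin L$.}
At each position $(i,j)$ with $j\ge0$, take a point for each $(a,b)\in\{0,1\}^i\times\{0,1\}^j$. Its further bits, when present, are $f(a_1,\dots,a_n)$ and $g(b_1,\dots,b_n)$. Take one point at every other position. The order is generated by the chain from $(0,-3)$ to $(0,0)$, by appending a bit to $a$ or $b$, and by placing every point below all points at least three levels higher.

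Let $q_P$ fail exactly at the points at position $P$ and below them. Let $r_P^{\beta,\varepsilon}$ hold exactly at the points at $P$ with $\beta=\varepsilon$ and above them. All the requirements hold, so $\varphi$ fails at the root.

Suppose that this frame contains an induced copy of $\mathcal T$. The chain $c_1<c_2<c_3$ and its $13$ leaves are incomparable with $v$, so they lie within five consecutive levels. The leaves are thus at most two levels above~$c_3$. Now $c_3$ sees at most $4$ points of the next level and $12$ of the level after that. In the full product of trees, the former lie below distinct ones among the latter. So there is no antichain of size $13$ here, a contradiction.

\emph{If $\varphi\notin L$, then $f,g$ exist.}
Take a finite model without an induced $\mathcal T$, rooted at a $(0,-3)$-point that satisfies the premise of~$\varphi$. We choose an $(|a|,|b|)$-point $w(a,b)$ with address $(a,b)$ for all $|a|,|b|\le n$, so that $w$ is monotone with respect to extension of addresses. By requirement 3, we can choose $w(\varnothing,\varnothing)$ above a chain of a $(0,-2)$-point and a $(0,-1)$-point. By requirements 1--3, either address of a chosen point can be extended by either bit. This defines $w$ when one address is empty.

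Proceeding by levels, suppose that $w(a,b)$, $w(a\varepsilon,b)$ and $w(a,b\delta)$ have been chosen. There are points $z>w(a\varepsilon,b)$ and $z'>w(a,b\delta)$, both at the position $(|a|+1,|b|+1)$ with address $(a\varepsilon,b\delta)$. We claim that $z=z'$, so that we can take this point for $w(a\varepsilon,b\delta)$.

The other $11$ addresses that extend $(a,b)$ by two bits are also realized above $w(a,b)$. If $z\ne z'$, we obtain $13$ points. They form an antichain, by maximality within one position and by requirement 4 across positions. Add $w(a,b)$, a chain of two of its predecessors on the two preceding levels, the root, and a side point of level $|a|+|b|$. The requirements make the side point incomparable with all the others except the root. This is an induced copy of $\mathcal T$, which proves the claim.

For $|a|=|b|=n$, let $f(a)$ be the value of $\vec x$ at $w(a,\varnothing)$, and $g(b)$ the value of $\vec y$ at $w(\varnothing,b)$. By requirement 2, both are copied to $w(a,b)$. Requirement 5 then gives $C(a,b,f(a),g(b))$.

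Finally, $\varphi$ uses only $\to$ and $\land$, so \cite[Prop.~3.4]{J17} converts it in polynomial time to an implicational formula that belongs to the same si logics. A polynomially bounded proof system for $L$ would give $\mathrm{coNEXP}\subseteq\mathrm{NP}$, hence $\mathrm{NEXP}=\mathrm{coNEXP}=\mathrm{NP}$, contrary to the nondeterministic time hierarchy theorem.
\end{proof}

\end{document}
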